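\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CB}{\mathcal{B}}\newcommand{\CX}{\mathcal{X}}
\newcommand{\CD}{\mathcal{D}}\newcommand{\fq}{\mathfrak{q}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fp}{\mathfrak{p}}\newcommand{\ov}{\overline}
\newcommand{\Br}{\mathrm{Br}}\newcommand{\Pic}{\mathrm{Pic}}\newcommand{\NS}{\mathrm{NS}}
\newcommand{\ind}{\mathrm{ind}}\newcommand{\inv}{\mathrm{inv}}\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Spec}{\mathrm{Spec}\,}\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\s}{\medskip\noindent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

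\title{On the Index of Closed Fibres in Families of Curves over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Main Theorems}

For a smooth projective curve $C$ over a field, let $\ind(C)$ denote its index, the greatest common divisor of the degrees of its closed points. By a \emph{family of curves} over a number field $K$ we mean a surjective morphism $f:X\to B$ from a surface to a curve, both smooth, projective and geometrically connected, whose generic fibre $X_\eta$ is geometrically connected. The index of a smooth closed fibre divides $\ind(X_\eta)$. We ask whether equality holds for infinitely many closed fibres, as an analogue of Hilbert's irreducibility theorem would predict.

Let $F$ be the class of a fibre on $\ov X=X_{\ov K}$, and put $\deg\xi=\xi\cdot F$ for $\xi\in H^2(\ov X,\widehat\BZ(1))$. For $\sigma\in G_K=\Gal(\ov K/K)$, the degrees of the $\sigma$-invariant classes form a closed ideal of $\widehat\BZ$ containing $\ind(X_\eta)$. Let $I(\sigma)$ be the positive integer generating this ideal. Let $\ov I$ be the index of $X_\eta$ over $\ov K(B)$, and let $V_p$ be the orthogonal complement of $\NS(\ov X)$ in $H^2(\ov X,\BQ_p(1))$.

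\begin{thm}\label{main}
Let $f:X\to B$ be a family of curves of any genus over a number field $K$.
\begin{enumerate}
\item[(i)] For every $\sigma\in G_K$ there are a finite extension $L/K$ and infinitely many closed points $b$ of $B_L$ such that $X_b$ is smooth and $I(\sigma)$ divides $\ind(X_b)$. If $B$ has genus zero, these points can be taken in $B(L)$. If all geometric fibres of $f$ are integral, one can also require that $X_b$ has a point over every completion of $L(b)$.
\item[(ii)] Suppose that for each prime $p\mid\ov I$ one of the following holds:
\begin{enumerate}
\item[(a)] some element of $G_K$ has no root of unity among its eigenvalues on $V_p$;
\item[(b)] the image of $G_K$ in the orthogonal group of $V_p$ is open;
\item[(c)] $X$ is a K3 surface.
\end{enumerate}
Then $\ov I$ divides $I(\sigma)$ for some $\sigma$. In particular, if $\ind(X_\eta)=\ov I$, then infinitely many closed fibres have the same index as the generic fibre.
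\item[(iii)] Suppose that $f$ has good reduction $X_v\to B_v$ at a place $v$ of residue characteristic $\ell$, and that $\Br(X_v)$ is finite. Then $I(\Frob_v)$ and the index of the generic fibre of $X_v\to B_v$ agree up to a power of $\ell$.
\end{enumerate}
\end{thm}

\s{\em Remark}. Graber, Harris, Mazur and Starr \cite{GHMS} asked whether a pencil of curves of genus one without a section has a member, over some number field, without a rational point. The question above is its extension to zero-cycles, and it concerns curves of every genus and the exact value of the index. For rational points on families of curves of genus at least two, Bresciani \cite{Br} has a positive answer which assumes the Bombieri--Lang conjecture, and which gives no information on the index. Curves of prescribed index were constructed by Clark--Sharif \cite{ClSh} and Sharif \cite{Sh}. Colliot-Th\'el\`ene and Poonen \cite{CP} constructed algebraic families of non-zero elements of Tate--Shafarevich groups. In those works the curves are built for the purpose, whereas here the family is given.

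Part (i) is unconditional, but it does not answer the question for every family. The equality of indices is proved only under the hypotheses in (ii), or when $I(\sigma)=\ind(X_\eta)$ for some $\sigma$. We also have no control of the field $L$.

The next theorem shows that the equality holds for a general family of plane curves, and that it is attained by fibres with no local obstruction.

\begin{thm}\label{plane}
Let $d\geq3$ and $a\geq2$. For every form $\Phi(s,t;x,y,z)$ of bidegree $(a,d)$ over $K$ outside a thin set, there are a finite extension $L/K$ and infinitely many $(s:t)\in\BP^1(L)$ for which the plane curve $C:\Phi(s,t;x,y,z)=0$ is smooth, has points over all completions of $L$, and has index exactly $d$. The class of $\Pic^1_C$ is then an element of order $d$ in the Tate--Shafarevich group of the Jacobian of $C$ over $L$.
\end{thm}

\begin{proof}
The non-integral plane curves of degree $d$ have codimension $d-1\geq2$. Hence, for $\Phi$ in a dense open set $\mathcal U$, the surface $X\subset\BP^1\times\BP^2$ cut out by $\Phi$ is smooth and its geometric fibres over $\BP^1$ are integral. Let $W$ be the vanishing part of $H^2(X(\mathbb C),\BQ)$. The Euler number of $X$ is $3a(d-1)^2-2d(d-3)\geq24$, so $\dim W\geq20$.

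By \cite[4.4.1]{De}, the monodromy group of $\mathcal U$ on $W$ is either finite or Zariski dense in $\mathrm O(W)$. Since $W$ is absolutely irreducible, finiteness would make the intersection form on $W$ definite. But vanishing cycles have square $-2$, while $p_g(X)=(a-1)(d-1)(d-2)/2>0$. So the monodromy group is Zariski dense. The Lie algebra of its $p$-adic closure is then a non-zero ideal of the simple algebra $\mathfrak{so}(W\otimes\BQ_p)$, and the closure is open.

By Hilbert's theorem for $p$-adic Lie groups \cite[\S10.6]{Se}, for $\Phi$ outside a thin set the image of $G_K$ in $\mathrm O(W\otimes\BQ_p)$ is open for all $p\mid d$. For such $\Phi$, no non-zero vector of $W\otimes\BQ_p$ has finite orbit, so $V_p=W\otimes\BQ_p$. The integral Lefschetz theorem now gives $\NS(\ov X)=\Pic(\BP^1\times\BP^2)$, whence $\ov I=d$. The first assertion follows from Theorem \ref{main} (i) and (ii)(b), because a line cuts out a zero-cycle of degree $d$ on $C$.

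Since $C$ has points everywhere locally, the map $\Br(L)\to\Br(C)$ is injective. So every Galois-invariant divisor class on $C$ comes from a divisor over $L$, and the order of $\Pic^1_C$ is $\ind(C)$.
\end{proof}

When the geometric fibres are integral, a lower bound for the index of the fibres in Theorem \ref{main} has to come from a global obstruction. We obtain one without computing any Mordell--Weil or Selmer group. The proof has the following ingredients.
\begin{enumerate}
\item Poincar\'e duality over the fixed field of a Frobenius element. It turns the divisibility $n\mid I(\sigma)$ into a Brauer class on the complement of one fibre, whose residue is a constant character of order $n$. The curve $B$ carries no such class. This step is modelled on the duality between $H^3$ and one-cycles over finite fields used by Saito \cite{Sa} and Colliot-Th\'el\`ene \cite{CT}.
\item The evaluation of a ramified Brauer class at good places, as in Harari \cite{Ha}, together with global reciprocity. We apply it to fibres which meet the ramified fibre at exactly one good prime.
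\item The Lie algebra of the Galois action on $V_p$, which is used to choose $\sigma$.
\end{enumerate}

\s{\bf Notations}. Cohomology is \'etale or Galois cohomology. For an integer $n\geq1$, put $\BZ_n=\prod_{p\mid n}\BZ_p$ and $A=\BZ[1/n]/\BZ$. For a character $\rho$ with values in $\frac1n\BZ/\BZ\subset A$ and an invertible function $u$, we write $(\rho,u)$ for the class of the cyclic algebra. Residues are normalized so that $(\rho,u)$ has residue $\rho$ along a simple zero of $u$. If $\rho$ is unramified at a finite place $w$ of a number field, then $\inv_w(\rho,u)=\epsilon\, w(u)\rho(\Frob_w)$, with a universal sign $\epsilon$. We refer to \cite{CS} for the Gysin sequence, purity and the other standard facts on Brauer groups. Good reduction of $f$ at $v$ means that $f$ extends to a flat morphism of smooth projective schemes over $\CO_v$.

\section{Invariant Classes and Brauer Classes with One Residue}

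Fix $\sigma\in G_K$ and a divisor $n$ of $I(\sigma)$. Put
$$\Lambda=H^2(\ov X,\BZ_n(1)),\qquad H=H^2(\ov X,A(1)).$$
Poincar\'e duality gives a Galois-invariant pairing $\Lambda\times H\to A$, which identifies the compact group $\Lambda$ with the Pontryagin dual of the discrete group $H$. Let $\varphi\in H$ be the image of the class of $F$ in $H^2(\ov X,\mu_n)$. Then $\langle\xi,\varphi\rangle=\frac1n\deg\xi$ for all $\xi\in\Lambda$.

\begin{lem}\label{dual}
There is $\theta\in H$ with $\sigma\theta-\theta=\varphi$.
\end{lem}

\begin{proof}
The annihilator of $(\sigma-1)H$ in $\Lambda$ is $\Lambda^\sigma$. It annihilates $\varphi$, since $n\mid I(\sigma)$. A subgroup of a discrete abelian group equals its double annihilator.
\end{proof}

\begin{prop}\label{class}
There exist a finite extension $L/K$, distinct points $b_0,b_1\in B(L)$ with smooth fibres, a surjective character $\rho:G_L\to\frac1n\BZ/\BZ$ and a class $\alpha\in\Br(X_L\setminus X_{b_0})$ such that
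\begin{enumerate}
\item the residue of $\alpha$ along $X_{b_0}$ is the pull-back of $\rho$;
\item the restriction of $\alpha$ to $X_{b_1}$ is zero, and $X_{b_1}(L)\neq\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
We first replace $\sigma$ by a Frobenius element. Let $\theta$ be as in Lemma \ref{dual}, and let $N/K$ be a finite Galois extension such that $G_N$ fixes $\theta$. On a geometrically irreducible variety over $K$, the closed points with residue field linearly disjoint from $N$ are Zariski dense, by Hilbert's theorem. Apply this to $B\times X$. We get a finite extension $K_1/K$, linearly disjoint from $N$, and points $b_0\in B(K_1)$ and $x_1\in X(K_1)$, such that $b_1=f(x_1)$ differs from $b_0$ and the fibres over $b_0$ and $b_1$ are smooth. Let $J$ be the Jacobian of $X_{b_1}$.

Choose a cyclic extension of $K_1$ of degree $n$ which is linearly disjoint from $NK_1$, and let $\rho:G_{K_1}\to\frac1n\BZ/\BZ$ be a character cutting it out. By Chebotarev's theorem there is a Frobenius element $\tau\in G_{K_1}$, at a place $v\nmid n$ of good reduction for $J$, such that
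$$\tau|_N=\sigma|_N,\qquad \rho(\tau)=1/n.$$
In particular $\tau\theta-\theta=\varphi$.

Let $k$ be the fixed field of $\tau$ in $\ov K$. The group $G_k$ is procyclic. For $p\mid n$ its pro-$p$ part is infinite, because the $p$-adic cyclotomic character sends $\tau$ to the norm of $v$. Thus for every discrete $p$-primary torsion $G_k$-module $M$ we have
\begin{equation}\label{cd}
H^1(k,M)=M/(\tau-1)M,\qquad H^i(k,M)=0\quad(i\geq2),
\end{equation}
where the first isomorphism evaluates a cocycle at $\tau$.

Put $U=X_k\setminus X_{b_0,k}$ and consider the Gysin sequence
$$H^2(U,A(1))\longrightarrow H^1(X_{b_0,k},A)\longrightarrow H^3(X_k,A(1)).$$
By the projection formula, the second map sends the pull-back of $\rho$ to $\gamma=\pm\rho\cup[X_{b_0}]$. This class vanishes on $\ov X$. By \eqref{cd} and the Hochschild--Serre spectral sequence,
$$\ker\left(H^3(X_k,A(1))\to H^3(\ov X,A(1))\right)=H^1(k,H)=H/(\tau-1)H.$$
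Under this identification $\gamma$ is the class of the cocycle $g\mapsto\pm\rho(g)F$, whose value at $\tau$ is $\pm\varphi=\pm(\tau-1)\theta$. Hence $\gamma=0$, and $\rho$ lifts to $H^2(U,A(1))$. After a change of sign if necessary, the image $\alpha\in\Br(U)$ of a lift has residue $\rho$. It is killed by a power of $n$.

We next show that $\Br(X_{b_1,k})$ has no $p$-torsion for $p\mid n$. The Brauer group of a curve over $\ov K$ is zero, and $\Br(k)[p^\infty]=0$ by \eqref{cd}. So $\Br(X_{b_1,k})[p^\infty]$ embeds in $H^1(k,\Pic(X_{b_1,\ov K}))[p^\infty]$. Since $H^1(k,\BZ)=0$, the latter group is a quotient of $H^1(k,J)[p^\infty]$, and hence of
$$H^1(k,J[p^\infty])=J[p^\infty]/(\tau-1)J[p^\infty].$$
By Weil's theorem, $1$ is not an eigenvalue of $\tau$ on the $p$-adic Tate module of $J$. So $\tau-1$ is surjective on $J[p^\infty]$, and this group is zero. Therefore $\alpha$ vanishes on $X_{b_1,k}$.

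The class $\alpha$, the value of its residue and its vanishing on $X_{b_1}$ all descend to a number field $L$ with $K_1\subset L\subset k$. The restriction of $\rho$ to $G_L$ is still surjective, because $\tau\in G_L$.
\end{proof}

\section{Reciprocity on the Closed Fibres}

Let $L,b_0,b_1,\rho,\alpha$ be as in Proposition \ref{class}. In this section we write $X$ and $B$ for $X_L$ and $B_L$. By Riemann--Roch there is a non-constant function $\pi\in L(B)$ whose only pole is $b_1$. We take $\pi$ of degree one if $B$ has genus zero, and we subtract a constant so that $\pi(b_0)=0$. We view $B$ and $X$ as schemes over $\BP^1$ through $\pi$. For $t\in L^\times$, put
$$D_t=\pi^{-1}(t)\subset B,\qquad X_{D_t}=f^{-1}(D_t).$$
Note that $b_0\notin D_t$. The first lemma will take care of the bad places.

\begin{lem}\label{near}
For each place $w$ of $L$ there is a constant $C_w>1$ with the following property. If $t\in L$ and $|t|_w\geq C_w$, then $\alpha$ vanishes on $X_{D_t}\otimes_LL_w$, and $X_{D_t}\otimes_LL_w\to D_t\otimes_LL_w$ has a section.
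\end{lem}

\begin{proof}
Let $R$ be the henselization of the local ring of $\BP^1$ at $\infty$. Since $b_1$ is the only point above $\infty$, we have $B\times_{\BP^1}\Spec R=\Spec R'$, where $R'$ is the henselization of the local ring of $B$ at $b_1$. The curve $X_{R'}$ is smooth and proper over $R'$, with closed fibre $X_{b_1}$. By Hensel's lemma it has a section, and every divisor on $X_{b_1}$ lifts to a divisor on $X_{R'}$.

Suppose that $m\alpha=0$ with $m\geq1$, and lift the restriction of $\alpha$ to a class
$$\tilde\alpha\in H^2(X_{R'},\mu_m)=H^2(X_{b_1},\mu_m).$$
Here the equality is proper base change. As $\alpha$ vanishes on $X_{b_1}$, the class $\tilde\alpha$ is the class of a divisor on $X_{b_1}$, and hence of a divisor on $X_{R'}$. So $\alpha$ vanishes on $X_{R'}$.

By passage to the limit, there is an \'etale morphism $V\to\BP^1\setminus\{0\}$, with an $L$-point above $\infty$, such that $\alpha$ vanishes on $X\times_{\BP^1}V$ and $X\times_{\BP^1}V\to B\times_{\BP^1}V$ has a section. By the inverse function theorem, the image of $V(L_w)$ contains a neighbourhood of $\infty$ in $\BP^1(L_w)$. The lemma follows.
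\end{proof}

We now choose integral models. Put $B_1=B\setminus\{b_0\}$. Let $B_0$ be an affine neighbourhood of $b_0$ on which $b_0$ is the divisor of a function $u$. The class $\alpha-(\rho,u)$ has no residue along $X_{b_0}$. By purity it extends to a class $\beta\in\Br(f^{-1}(B_0))$.

Let $S$ be a finite set of places of $L$ which contains the archimedean places and those where $\rho$ ramifies, and let $\CO$ be the ring of $S$-integers. We take $S$ so large that the following hold.
\begin{itemize}
\item The curve $B$ extends to a smooth projective curve $\CB$ over $\CO$, and $\pi$ extends to a finite flat morphism $\CB\to\BP^1_\CO$. The section $\ov b_0$ extending $b_0$ lies above the section $0$.
\item We have $\CB=\CB_0\cup\CB_1$, where $\CB_1=\CB\setminus\ov b_0$, and $\CB_0$ is an open set extending $B_0$ on which $u$ is an equation of $\ov b_0$.
\item The morphism $f$ extends to a flat projective morphism $\CX\to\CB$. The class $\alpha$ extends to the inverse image of $\CB_1$, and the class $\beta$ to the inverse image of $\CB_0$.
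\end{itemize}
If the geometric fibres of $f$ are integral, we enlarge $S$ so that the same is true of $\CX\to\CB$. By the Lang--Weil estimate, we may then also assume that the fibre of $\CX$ above any point of $\CB$ with values in a finite field has a smooth rational point.

\begin{lem}\label{local}
Let $M'/L$ be a finite extension, let $x\in X(M')$ with $f(x)\neq b_0$, and let $w$ be a place of $M'$ not above $S$. If $f(x)$ meets $\ov b_0$ at $w$, then
$$\inv_w\alpha(x)=\epsilon\, w\big(u(f(x))\big)\,\rho(\Frob_w).$$
Otherwise $\inv_w\alpha(x)=0$.
\end{lem}

\begin{proof}
The point $x$ extends to an $\CO_w$-point of $\CX$, and $\Br(\CO_w)=0$. In the first case this point lies above $\CB_0$. So $\beta(x)$ is trivial at $w$, and $\alpha(x)$ has the same invariant as $(\rho,u(f(x)))$. In the second case the point lies above $\CB_1$, where $\alpha$ is defined.
\end{proof}

\begin{lem}\label{choice}
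Let $\fq\notin S$ be a prime of $L$ of sufficiently large norm. There is $t\in L^\times$ such that
$$|t|_w\geq C_w\quad(w\in S),\qquad v_\fq(t)=1,\qquad w(t)\leq0\quad(w\notin S\cup\{\fq\}).$$
For such $t$ there are a closed point $b\in D_t$ and a place $w_0$ of $L(b)$ with the following properties. The place $w_0$ lies above $\fq$ and has residue degree one, $w_0(u(b))=1$, and $w_0$ is the only place not above $S$ at which $b$ meets $\ov b_0$.
\end{lem}

\begin{proof}
Choose an integral ideal $\fm$ of $L$, supported in $S$, whose local elements at each finite $w\in S$ have absolute value at most $C_w^{-1}$. If the norm of $\fq$ is large, Minkowski's theorem gives a non-zero $s\in\fm\fq^{-1}$ with $|s|_w\leq C_w^{-1}$ at all archimedean $w$. Then $|N_{L/\BQ}(s)|<1$, so $s$ is not an algebraic integer. Hence $v_\fq(s)=-1$, and $t=1/s$ has the required properties.

Let $\CD\subset\CB$ be the inverse image of the section $t$ of $\BP^1_\CO$. It is finite and flat over $\CO$, with generic fibre $D_t$. The sections $t$ and $0$ of $\BP^1_\CO$ intersect in $\Spec(\CO/\fq)$. Since $\ov b_0$ maps isomorphically onto the section $0$, the scheme $\CD\cap\ov b_0$ is a single reduced point $y$ with residue field $\CO/\fq$. So the maximal ideal of the one-dimensional noetherian local ring $\CO_{\CD,y}$ is generated by $u$. This ring is therefore a discrete valuation ring with uniformizer $u$. Its generic point is the required $b$, and its valuation is $w_0$.
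\end{proof}

\begin{prop}\label{index}
Let $\fq$, $t$ and $b$ be as in Lemma \ref{choice}, and assume that $\rho(\Frob_\fq)=1/n$. Then every closed point of $X_b$ has degree divisible by $n$ over $L(b)$. If the geometric fibres of $f$ are integral, then $X_b$ has a point over every completion of $L(b)$.
\end{prop}

\begin{proof}
Put $M=L(b)$, and let $x$ be a closed point of $X_b$ with residue field $M'$. By Lemma \ref{near}, the class $\alpha(x)\in\Br(M')$ is trivial at all places above $S$. By Lemmas \ref{local} and \ref{choice}, it is trivial at every other place which does not divide $w_0$. If $w\mid w_0$ has ramification index $e_w$ and residue degree $f_w$ over $M$, then
$$w(u(b))=e_w,\qquad \rho(\Frob_w)=f_w\,\rho(\Frob_\fq)=f_w/n.$$
The reciprocity law now gives
$$0=\sum_w\inv_w\alpha(x)=\frac{\epsilon}{n}\sum_{w\mid w_0}e_wf_w=\frac{\epsilon\,[M':M]}{n}\quad\text{in }\BQ/\BZ.$$
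This proves the first assertion.

Assume that the geometric fibres are integral. At the places of $M$ above $S$, Lemma \ref{near} provides local points on $X_b$. At any other place, the reduction of $X_b$ has a smooth rational point by the choice of $S$, and this point lifts by Hensel's lemma.
\end{proof}

\section{Proof of Main Theorem \ref{main}}

We return to the ground field $K$. Say that \emph{condition $(D_p)$} holds if, for every open subgroup $G'\subset G_K$, the union of the subspaces $(\sigma-1)V_p$ for $\sigma\in G'$ is dense in $V_p$ for the $p$-adic topology.

\begin{lem}\label{sigma}
If $(D_p)$ holds for all $p\mid\ov I$, then $\ov I$ divides $I(\sigma)$ for some $\sigma\in G_K$.
\end{lem}

\begin{proof}
Put $n=\ov I$. Every divisor on $\ov X$ has degree divisible by $n$. For $p\mid n$, let $\Lambda_p$ be $H^2(\ov X,\BZ_p(1))$ modulo torsion, which is a unimodular lattice. Let $N_p\subset\Lambda_p$ be the image of $\NS(\ov X)\otimes\BZ_p$, and let $T_p=\Lambda_p\cap V_p$ be its orthogonal complement. By the Kummer sequence, $\Lambda_p/N_p$ is the Tate module of $\Br(\ov X)$, so it is torsion-free. The linear form $\frac1n\deg:N_p\to\BZ_p$ therefore extends to $\Lambda_p$, where it is given by intersection with some $\lambda\in\Lambda_p$. Then $z=F-n\lambda$ lies in $T_p$.

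Let $G'$ be an open subgroup of $G_K$ which acts on $\Lambda_p$ through a pro-$p$ group, for every $p\mid n$. The set $z+nT_p$ is open in $V_p$. By $(D_p)$ there are $\sigma_p\in G'$ and $z'\in z+nT_p$ with $z'\in(\sigma_p-1)V_p$. A class $\xi\in\Lambda_p$ fixed by $\sigma_p$ is orthogonal to $z'$. Hence
$$\deg\xi=\xi\cdot F\equiv\xi\cdot z\equiv\xi\cdot z'=0\pmod{n\BZ_p}.$$
The images of $G'$ in the groups $\mathrm{GL}(\Lambda_p)$ are pro-$p$ groups for distinct primes $p$. So $G'$ maps onto their product, and there is a single $\sigma\in G'$ which acts on each $\Lambda_p$ as $\sigma_p$ does. For this $\sigma$ we have $n\mid I(\sigma)$.
\end{proof}

\begin{lem}\label{cases}
Each of the hypotheses {\rm(a), (b), (c)} of Theorem \ref{main} implies $(D_p)$.
\end{lem}

\begin{proof}
In case (a), every open subgroup contains a power $\sigma^m$ of the given element with $m\geq1$, and $\sigma^m-1$ is invertible on $V_p$.

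For the other cases, let $\fg\subset\mathrm{End}(V_p)$ be the Lie algebra of the image of $G_K$. If $\nu\in\fg$ and $\delta\in\BQ_p^\times$ is small, then $\exp(\delta\nu)$ lies in the image of $G'$, and $\exp(\delta\nu)-1$ has the same image as $\nu$. So it suffices to show that the union of the subspaces $\nu V_p$ for $\nu\in\fg$ is dense.

In case (b) we may assume that $V_p\neq0$. Then $p_g(X)>0$ by the Lefschetz theorem on $(1,1)$-classes, so $\dim V_p\geq2$. The anisotropic vectors are dense in $V_p$. Given such a vector $z$, choose an anisotropic $z'$ orthogonal to it. The endomorphism
\begin{equation}\label{wedge}
\nu(x)=(x\cdot z)\,z'-(x\cdot z')\,z
\end{equation}
belongs to $\mathfrak{so}(V_p)=\fg$, and its image contains $z$.

In case (c), let $T$ be the rational transcendental Hodge structure of $X$, and let $E$ be its endomorphism algebra. By Zarhin \cite{Za}, there are two possibilities. Either $E$ is a CM field and the Hodge group is the unitary group of an $E$-hermitian form on $T$, or $E$ is a totally real field, $\dim_ET\geq3$, and the Hodge group is the special orthogonal group of an $E$-quadratic form on $T$. By the Mumford--Tate conjecture for K3 surfaces, proved by Tankeev \cite{Ta} and Andr\'e \cite{An}, the algebra $\fg$ is the Lie algebra of the Hodge group tensored with $\BQ_p$.

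If $E$ is a CM field, then $\fg$ contains multiplication by a non-zero purely imaginary element of $E$, which is invertible. If $E$ is totally real, then $V_p=\bigoplus_{\fp\mid p}V_\fp$ and $\fg=\bigoplus_{\fp\mid p}\mathfrak{so}(V_\fp)$, where $V_\fp$ is a non-degenerate quadratic space of dimension at least three over $E_\fp$. We then apply \eqref{wedge} in each summand.
\end{proof}

We can now prove Theorem \ref{main}. Given $\sigma$, take $n=I(\sigma)$ and apply Proposition \ref{class}. Since $\rho$ is surjective, Chebotarev's theorem gives infinitely many primes $\fq\notin S$ with $\rho(\Frob_\fq)=1/n$. For each of these of large norm, Lemma \ref{choice} gives a closed point $b$ of $B_L$. The point $b$ determines $t=\pi(b)$, and $t$ determines $\fq$. So we obtain infinitely many points $b$, and all but finitely many of them have a smooth fibre. If $B$ has genus zero, then $\pi$ is an isomorphism and $b\in B(L)$. Part (i) now follows from Proposition \ref{index}.

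The first assertion of (ii) follows from Lemmas \ref{sigma} and \ref{cases}. For the second, take the points $b$ given by (i) for this $\sigma$, and let $b'$ be the closed point of $B$ below $b$. Then
$$\ov I\ \mid\ \ind(X_b)\ \mid\ \ind(X_{b'})\ \mid\ \ind(X_\eta),$$
and these four integers coincide when $\ind(X_\eta)=\ov I$.

For (iii), let $p\neq\ell$. Smooth proper base change identifies $H^2(\ov X,\BZ_p(1))$ with $H^2(\ov{X_v},\BZ_p(1))$, compatibly with $\Frob_v$ and with degrees. As $\Br(X_v)$ is finite, the Kummer sequence gives $\Pic(X_v)\otimes\BZ_p=H^2(X_v,\BZ_p(1))$. By the Hochschild--Serre spectral sequence, this group maps onto the $\Frob_v$-invariants of $H^2(\ov{X_v},\BZ_p(1))$. The degrees of the invariant classes thus generate the same ideal of $\BZ_p$ as the degrees of the divisors on $X_v$. That ideal is generated by the index of the generic fibre of $X_v\to B_v$. The proof of Theorem \ref{main} is complete.

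\end{document}
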